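# Two generators for orbit full groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carderi and Le Maître proved that a generic pair in the orbit full group of a free ergodic action of a non-discrete unimodular locally compact group generates a dense free subgroup acting freely. We give a short proof based on Rokhlin's lemma and a computation with permutations. It uses no cross-sections, no cost theory and no earlier generation theorem. It applies to every free probability-measure-preserving action of every non-discrete Polish group, which answers a question of Carderi and Le Maître. Independently, we give a short proof of their theorem on dense subgroups.

## 1. Introduction

Throughout, a Polish group $G$ acts on a standard probability space $(X,\mu)$ in a Borel, measure-preserving way. Sets and maps are measurable and are considered modulo null sets. The *orbit full group* is

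$$\mathbb G=[\mathcal R_G]=\{T\in\operatorname{Aut}(X,\mu): Tx\in Gx\text{ for a.e. }x\}.$$

Each of its elements has the form $T_f\colon x\mapsto f(x)x$ for some $f\colon X\to G$. Convergence in measure of the functions $f$ induces a quotient topology on $\mathbb G$, and with this topology $\mathbb G$ is a Polish group [2, Theorem 1].

**Theorem A.** *Let $G$ be a non-discrete Polish group acting essentially freely. The pairs $(T,U)\in\mathbb G^2$ that freely generate a dense subgroup of $\mathbb G$ acting essentially freely on $X$ form a dense $G_\delta$ set. In particular, $\mathbb G$ has topological rank $2$.*

### Previous results

The main theorem of Carderi and Le Maître [3, Theorem 2] is Theorem A under the additional hypotheses that $G$ is locally compact, unimodular and non-compact and that the action is ergodic. As they note, the compact ergodic case follows from work of Prasad [12] and Törnquist [13]. In the remark after their theorem they ask whether it holds for non-discrete Polish groups.

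Genericity of free actions in orbit full groups was treated in [2, Theorem 2]. Le Maître and Slutsky [10] later proved generic two-generation of derived $\mathrm L^1$ full groups for actions of *amenable* locally compact groups with uncountable orbits.

The only proof of [3, Theorem 2] that we know is the original one. It has five ingredients:

1. Forrest's cross-sections [4], which give an orbit equivalence with an action of $\mathbb S^1\times\Gamma$ for a countable group $\Gamma$.
2. A density theorem (see Theorem B below), proved by a measurable marriage argument, which replaces $\mathbb S^1$ by $\mathbb Z$.
3. Gaboriau's theorem [5] that the resulting equivalence relation has cost one.
4. Le Maître's generic generation theorem for cost-one relations [9], which builds on work of Dye, Kittrell–Tsankov and Matui.
5. The density of aperiodic conjugacy classes [2].

### What is new

Our proof uses none of these five ingredients, and it removes all four additional hypotheses. Besides the fact that $\mathbb G$ is a Polish group, it needs only Rokhlin's lemma, first-return maps, Baire's theorem and the residual finiteness of the free group $F_2$.

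The idea is to write $X=A\times\{1,\dots,n\}$ so that all permutations of the levels are close to the identity, while finitely many prescribed elements of $\mathbb G$ are close to elements of the form $s\times\mathrm{id}$. Section 2 does this by repeatedly cutting the space in half. In these coordinates the required generators can be written down explicitly (Section 3).

Some devices have precedents. Splitting off a factor by means of almost central elements is in the spirit of Jones and Schmidt [6]. Storing several generators in one, using disjoint supports and coprime orders, is as in Le Maître [8]. Extracting coordinates in a wreath product by commutators goes back to Neumann and Neumann [11].

We no longer need the density theorem, but it is the other main step of [3], so Section 4 gives a short proof of it too. The separate results of [3] on extreme amenability are not considered here.

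### Conventions

Fix a compatible right-invariant metric $\rho\le 1$ on $G$. We use three standard facts.

- **Separation.** If $W\in\operatorname{Aut}(X,\mu)$ is not the identity on $B$, there is a non-null $C\subseteq B$ with $C\cap WC=\emptyset$. Indeed, take $C=(B\cap E)\setminus W^{-1}E$ for a suitable member $E$ of a countable algebra separating points.
- **Exhaustion.** If every non-null subset of $Y$ contains a non-null set with a given property, then $Y$ is a countable disjoint union of sets with that property.
- **Rokhlin's lemma.** For an aperiodic measure-preserving automorphism and $\delta>0$, there is a set of measure less than $\delta$ that almost every orbit visits with bounded gaps. Indeed, take the base of a tall Rokhlin tower together with its error set.

## 2. Thin towers

In Sections 2 and 3, $G$ is non-discrete and the action is essentially free. Each free orbit carries the metric $D(gx,hx)=\rho(g,h)$, which is well defined by right invariance. The topology of $\mathbb G$ is given by

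$$d(S,T)=\int_X D(Sx,Tx)\,d\mu(x).$$

Note that $d(S,T)\le\mu\{x:Sx\ne Tx\}$. For $Y\subseteq X$, let $\mathbb G_Y$ be the group of elements of $\mathbb G$ that are the identity outside $Y$.

**Lemma 1.** *For every $Y\subseteq X$ and $\varepsilon>0$ there are an involution $R\in\mathbb G_Y$ and a set $A$ such that $Y=A\sqcup RA$ and $D(x,Rx)<\varepsilon$ almost everywhere.*

*Proof.* Let $B\subseteq Y$ be non-null. The open ball of radius $\varepsilon/2$ about $1\in G$ is infinite and $\mu$ is finite. So this ball contains elements $g\ne h$ with $\mu(g^{-1}B\cap h^{-1}B)>0$. Put $k=hg^{-1}$. Then $k\neq1$, $\rho(k,1)<\varepsilon$ and $\mu(B\cap k^{-1}B)>0$. By freeness and separation, $B$ contains a non-null set of the form $C\sqcup kC$.

By exhaustion, $Y=\bigsqcup_j(C_j\sqcup k_jC_j)$ with $\rho(k_j,1)<\varepsilon$. Put $A=\bigcup_jC_j$, and let $R$ exchange $x$ and $k_jx$ for $x\in C_j$. ∎

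For $s\in\mathbb G_A$, the element $sRsR$ commutes with $R$. It acts as $s$ on $A$ and as a copy of $s$ on $RA$. The next lemma approximates a given element by one of this form.

**Lemma 2.** *Let $R\in\mathbb G_Y$ be an involution with $Y=A\sqcup RA$. For every $S\in\mathbb G_Y$ and $\delta>0$ there is $s\in\mathbb G_A$ such that*

$$d(sRsR,S)\le\delta+d(RS,S)+d(SR,S)+d(RSR,S).\tag{1}$$

*Proof.* Put $R'=S^{-1}RS$. The involutions $R$ and $R'$ define two perfect matchings of $Y$. Each component of their union is either an even cycle, possibly of length two, or a bi-infinite path along which $RR'$ moves points by two steps.

Apply Rokhlin's lemma to $RR'$ on the union of the infinite components. After deleting a set of measure less than $\delta$, only finite paths and even cycles remain. Colour each of these by the parity of the distance to its least point, in a fixed Borel linear order on $X$. Let $B$ be the colour class of larger measure. No edge joins two points of $B$, so

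$$B\cap RB=\emptyset,\qquad SB\cap RSB=\emptyset,\qquad 2\mu(B)\ge\mu(Y)-\delta .$$

Let $P$ be the involution that exchanges $x$ and $Rx$ for $x\in B\setminus A$ and fixes all other points. Define $Q$ in the same way from $SB\setminus A$. The two disjointness relations give $PB\subseteq A$ and $QSB\subseteq A$. Thus $QSP\in\mathbb G_Y$ maps the subset $C=PB$ of $A$ into $A$. Let $s\in\mathbb G_A$ be the first-return map of $QSP$ to $A$, extended by the identity. Then $s=QSP$ on $C$. Hence, for $x\in C$,

$$sRsR\,x\in\{Sx,\ RSx,\ SRx,\ RSRx\}.\tag{2}$$

The set on the right is $R$-invariant, and it does not change when $x$ is replaced by $Rx$. Since $sRsR$ commutes with $R$, (2) also holds on $RC$. It holds trivially outside $Y$. The remaining set has measure $\mu(Y)-2\mu(B)\le\delta$, and integrating gives (1). ∎

A *tower* of height $n$ with base $A$ is a partition $X=p_1(A)\sqcup\dots\sqcup p_n(A)$, where the $p_i\colon A\to X$ are measure-preserving injections with $p_i(a)\in Ga$ and $p_1=\mathrm{id}_A$. Write $(a,i)$ for $p_i(a)$, and call $p_i(A)$ the $i$-th *level*. The tower is *$\varepsilon$-thin* if almost every *column* $\{(a,1),\dots,(a,n)\}$ has $D$-diameter at most $\varepsilon$.

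A tower gives a homomorphism $\mathbb G_A\times\operatorname{Sym}(n)\to\mathbb G$, defined by

$$(s\times\sigma)(a,i)=(sa,\sigma(i)).$$

We abbreviate $1\times\sigma$ to $\sigma$. Let $s^{(i)}$ act as $(a,i)\mapsto(sa,i)$ on level $i$ and as the identity elsewhere. Then

$$s^{(1)}=s,\qquad \sigma s^{(i)}\sigma^{-1}=s^{(\sigma(i))},\qquad s\times1=s^{(1)}\cdots s^{(n)}.$$

In particular, for a fixed tower, the map $s\mapsto s\times 1$ is continuous. If the tower is $\varepsilon$-thin, then

$$d(s\times\sigma,\ s\times1)\le\varepsilon\quad\text{for all }s\text{ and }\sigma.\tag{3}$$

**Proposition 3.** *Let $S_1,\dots,S_m\in\mathbb G$, let $\varepsilon>0$, and let $n$ be a power of $2$. There are an $\varepsilon$-thin tower of height $n$, with base $A$, and elements $s_1,\dots,s_m\in\mathbb G_A$ such that $d(S_l,s_l\times1)<\varepsilon$ for every $l$.*

*Proof.* The case $n=1$ is trivial. Suppose that the statement holds for $n$ and every $\varepsilon$. Take an $(\varepsilon/3)$-thin tower $(p_i)_{i\le n}$, with base $Y$, and elements $t_l\in\mathbb G_Y$ with $d(S_l,t_l\times1)<\varepsilon/3$.

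Lemma 1 gives decompositions $Y=A\sqcup RA$ with $D(x,Rx)$ uniformly as small as we wish. For $S=t_l$, the right side of (1) tends to $0$ as $R\to1$ and $\delta\to0$, because multiplication in $\mathbb G$ is continuous. The map $t\mapsto t\times1$ is also continuous. So we can choose a single pair $R,A$ with $D(x,Rx)<\varepsilon/3$, and elements $s_l\in\mathbb G_A$, such that

$$d\big((s_lRs_lR)\times1,\ t_l\times1\big)<\varepsilon/3\qquad(l=1,\dots,m).$$

The $2n$ maps $p_i|_A$ and $p_iR|_A$ form a tower with base $A$. Its column over $a$ is the union of the old columns over $a$ and $Ra$, so it is $\varepsilon$-thin. The element $(s_lRs_lR)\times1$ of the old tower is exactly the element $s_l\times1$ of the new one. This proves the statement for $2n$. ∎

## 3. Proof of Theorem A

For a non-empty open set $\mathcal O\subseteq\mathbb G$, a word $w\in F_2\setminus\{1\}$ and $\delta>0$, put

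$$\mathcal D_{\mathcal O}=\{(T,U):\langle T,U\rangle\cap\mathcal O\ne\emptyset\},\qquad
\mathcal F_{w,\delta}=\{(T,U):\mu(\operatorname{Fix}w(T,U))<\delta\}.$$

The set of pairs in Theorem A is the intersection of countably many of these sets: let $\mathcal O$ range over a countable base, $w$ over $F_2\setminus\{1\}$, and $\delta$ over the positive rationals. By Baire's theorem it suffices to show that each of them is open and dense.

**Openness.** Word maps are continuous, so $\mathcal D_{\mathcal O}$ is open. For $W,W'\in\mathbb G$ and $\eta>0$, Markov's inequality gives

$$\mu(\operatorname{Fix}W')\le\mu\{x:D(x,Wx)<\eta\}+d(W,W')/\eta .$$

The first term on the right tends to $\mu(\operatorname{Fix}W)$ as $\eta\to0$. Thus $W\mapsto\mu(\operatorname{Fix}W)$ is upper semicontinuous, and $\mathcal F_{w,\delta}$ is open.

**Density of $\mathcal D_{\mathcal O}$.** Let $T,U\in\mathbb G$, $S\in\mathcal O$ and $\varepsilon>0$. Choose a power $n\geq16$ of $4$ with $6/n\le\varepsilon$. Since $n\equiv4\pmod 6$, the integers $2$, $3$ and $n-5$ are pairwise coprime. By Proposition 3 there is an $\varepsilon$-thin tower of height $n$ in which $T,U,S$ are within $\varepsilon$ of elements $t\times1$, $u\times1$, $s\times1$.

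Define $V\in\mathbb G$ by $V(a,i)=(u^ia,i)$, and set

$$T'=t\times(1\ 2\ \cdots\ n),\qquad U'=\alpha\beta\gamma,$$

where

$$\alpha=(1\ 2),\qquad \beta=s^{(3)}\,(3\ 4\ 5)\,(s^{(3)})^{-1},\qquad \gamma=V\,(6\ 7\ \cdots\ n)\,V^{-1}.$$

By (3), $d(T',T)<2\varepsilon$. For $6\le i<n$ we have $U'(a,i)=(ua,i+1)$, which lies in the same column as $(u\times1)(a,i)$. The other six levels have total measure $6/n$. Hence $d(U',u\times1)\le\varepsilon+6/n$, and $d(U',U)<3\varepsilon$.

Let $\Gamma=\langle T',U'\rangle$. The elements $\alpha,\beta,\gamma$ have disjoint supports and pairwise coprime orders $2,3,n-5$. So each of them is a power of $U'$ and belongs to $\Gamma$.

Since $t\times1$ commutes with $\operatorname{Sym}(n)$, conjugating $\alpha$ by powers of $T'$ gives all the transpositions $(i\ \ i{+}1)$. Thus $\operatorname{Sym}(n)\subseteq\Gamma$. It follows that $\Gamma$ contains

$$\beta\,(3\ 4\ 5)^{-1}=s^{(3)}(s^{(4)})^{-1},$$

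and therefore its conjugates $s^{(i)}(s^{(n)})^{-1}$ for $1\le i<n$. The product $S'\in\Gamma$ of these $n-1$ elements agrees with $s\times1$ outside the last level. So $d(S',S)<\varepsilon+1/n<2\varepsilon$.

For all small enough $\varepsilon$ we get $S'\in\mathcal O$, and hence $(T',U')\in\mathcal D_{\mathcal O}$.

**Density of $\mathcal F_{w,\delta}$.** Choose a finite quotient $K$ of $F_2$ in which $w$ is non-trivial, and a power $n$ of $2$ with $|K|/n<\delta$. Let $F_2$ act on $\{1,\dots,n\}$ by $\lfloor n/|K|\rfloor$ copies of the regular action of $K$, fixing the remaining points. If $\sigma,\tau$ are the images of the two generators, then $w(\sigma,\tau)$ has fewer than $|K|$ fixed points.

Given $T,U\in\mathbb G$ and $\varepsilon>0$, take an $\varepsilon$-thin tower of height $n$ in which $T,U$ are within $\varepsilon$ of elements $t\times1$, $u\times1$. By (3), $T'=t\times\sigma$ and $U'=u\times\tau$ are within $2\varepsilon$ of $T$ and $U$. The fixed points of

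$$w(T',U')=w(t,u)\times w(\sigma,\tau)$$

lie in fewer than $|K|$ levels. Hence $(T',U')\in\mathcal F_{w,\delta}$.

This proves the genericity statement. The topological rank is exactly $2$, because $\mathbb G$ contains $F_2$ and so is not abelian. ∎

## 4. The density theorem

This section is independent of Sections 2 and 3, and the action need not be free.

Following Becker [1], call the action *suitable* if all non-null Borel sets $E,F$ satisfy one of the following conditions.

- **(S1)** Every neighbourhood of $1$ contains some $g$ with $\mu(E\cap gF)>0$.
- **(S2)** There are Borel subsets $E'\subseteq E$ and $F'\subseteq F$ of full relative measure, and a neighbourhood $N$ of $1$, such that $NE'$ and $F'$ have no point in common.

**Theorem B.** *Suppose that $G$ is locally compact, or that the action is suitable. Let $H$ be a dense subgroup of $G$. For every $T_f\in[\mathcal R_G]$ and $\varepsilon>0$ there is $f'\colon X\to H$, with countable range, such that $T_{f'}\in[\mathcal R_H]$ and $\rho(f(x),f'(x))\le\varepsilon$ almost everywhere. In particular, $[\mathcal R_H]$ is dense in $[\mathcal R_G]$.*

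The density statement is due to Carderi and Le Maître [3, Theorem 1 and Section 2]. For locally compact groups, uniform approximation was obtained by Le Maître and Slutsky [10, Section 4.1].

Our first step is the local observation used in [3]. We prove it in full, treating locally compact groups directly so that Becker's theorem that their actions are suitable is not needed. The new point is Lemma 5, where a single swap replaces the augmenting paths and the ordering of partial matchings in [3].

We use the standard fact that $g\mapsto\mu(gE\cap F)$ is continuous. It holds because the homomorphism $G\to\operatorname{Aut}(X,\mu)$ is Borel, hence continuous [7, Theorem 9.10].

**Lemma 4.** *Let $T=T_f\in\mathbb G$, let $B$ be non-null, and let $\eta>0$. There are $h\in H$ and a non-null $C\subseteq B$ such that $hC\subseteq TB$ and $\rho(h,f(x))<\eta$ for $x\in C$.*

*Proof.* Let $O=O^{-1}$ be the open ball of radius $\eta/3$ about $1$. Choose $g_0$ in the essential range of $f|_B$, and replace $B$ by $B\cap f^{-1}(Og_0)$. Every element of the open set $V=O^2g_0$ is then at distance less than $\eta$ from $f(x)$, for all $x\in B$.

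It suffices to find $g\in V$ with $\mu(gB\cap TB)>0$. This condition is open in $g$, so some $h\in H\cap V$ then satisfies it, and we take $C=B\cap h^{-1}TB$.

Suppose that $G$ is locally compact, with right Haar measure $\lambda$. Since $Of(x)\subseteq V$ for $x\in B$, Fubini's theorem gives

$$\begin{aligned}
\int_V\mu(gB\cap TB)\,d\lambda(g)
&=\int_B\lambda\{g\in V:gx\in TB\}\,d\mu(x)\\
&\ge\int_B\lambda\{k\in O:kTx\in TB\}\,d\mu(x)
=\int_O\mu(kTB\cap TB)\,d\lambda(k).
\end{aligned}$$

The last integrand is continuous and is positive at $k=1$. So the first integral is positive.

Suppose instead that the action is suitable. For every neighbourhood $N$ of $1$, a non-null set of $x\in B$ satisfies $f(x)\in Ng_0$, and hence $Tx\in Ng_0x$. So (S2) fails for $E=g_0B$ and $F=TB$. By (S1) there is $k\in O$ with $\mu(g_0B\cap kTB)>0$. Take $g=k^{-1}g_0$. ∎

**Lemma 5.** *Let $T=T_f\in\mathbb G$, $B\subseteq X$ and $\eta>0$. There is $f'$ with $T_{f'}\in\mathbb G$ such that $f'=f$ outside $B$ and $\rho(f,f')<\eta$ almost everywhere. Moreover, on a subset of $B$ of measure at least $\mu(B)/2$, the function $f'$ takes countably many values, all in $H$.*

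*Proof.* Apply Lemma 4 to any non-null $B'\subseteq B$, obtaining $h$ and $C$. The automorphism $J=T^{-1}h$ maps $C$ into $B'$. By separation, we may shrink $C$ so that either $J$ is the identity on $C$ or $C\cap JC=\emptyset$. By exhaustion, $B$ is a countable disjoint union of such sets $C\cup JC$.

On each of them, set $f'(x)=h$ for $x\in C$. If $C\cap JC=\emptyset$, also set

$$f'(Jx)=f(x)h^{-1}f(Jx)\qquad(x\in C).$$

Outside $B$, set $f'=f$. For $x\in C$ we have $T_{f'}x=hx=TJx$ and $T_{f'}Jx=Tx$. So $T_{f'}$ is $T$ composed with the measure-preserving involution that swaps all the pairs $x,Jx$. In particular $T_{f'}\in\mathbb G$.

On $C$ we have $\rho(f',f)<\eta$ by the choice of $h$. When $C\cap JC=\emptyset$, right invariance gives

$$\rho(f'(Jx),f(Jx))=\rho(f(x)h^{-1},1)=\rho(f(x),h)<\eta .$$

Finally, the sets $C$ fill at least half of $B$. ∎

*Proof of Theorem B.* Start with $f_0=f$ and $B_0=X$. Apply Lemma 5 to $f_k$ and $B_k$, with $\eta=2^{-k-1}\varepsilon$, to obtain $f_{k+1}$. Let $B_{k+1}$ be the part of $B_k$ outside the subset provided by the lemma.

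Then $\mu(B_k)\le2^{-k}$, and $f_j=f_k$ outside $B_k$ for all $j\ge k$. So the sequence $f_k(x)$ is eventually constant for almost every $x$. Its limit $f'$ has countable range in $H$ and satisfies $\rho(f,f')\le\varepsilon$.

The map $T_{f'}$ agrees with the automorphism $T_{f_k}$ on $X\setminus B_k$, and these sets increase to $X$. Hence $T_{f'}$ is injective and measure-preserving, so it is an automorphism and belongs to $[\mathcal R_H]$. ∎

## References

1. H. Becker, *Cocycles and continuity*, Trans. Amer. Math. Soc. 365 (2013), 671–719.
2. A. Carderi and F. Le Maître, *More Polish full groups*, Topology Appl. 202 (2016), 80–105; arXiv:1411.5976.
3. A. Carderi and F. Le Maître, *Orbit full groups for locally compact groups*, Trans. Amer. Math. Soc. 370 (2018), 2321–2349; arXiv:1601.08142.
4. P. Forrest, *On the virtual groups defined by ergodic actions of $\mathbb R^n$ and $\mathbb Z^n$*, Adv. Math. 14 (1974), 271–308.
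5. D. Gaboriau, *Coût des relations d'équivalence et des groupes*, Invent. Math. 139 (2000), 41–98.
6. V. F. R. Jones and K. Schmidt, *Asymptotically invariant sequences and approximate finiteness*, Amer. J. Math. 109 (1987), 91–114.
7. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
8. F. Le Maître, *The number of topological generators for full groups of ergodic equivalence relations*, Invent. Math. 198 (2014), 261–268.
9. F. Le Maître, *On full groups of non-ergodic probability-measure-preserving equivalence relations*, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1405.4745.
10. F. Le Maître and K. Slutsky, *$\mathrm L^1$ full groups of flows*, arXiv:2108.09009.
11. B. H. Neumann and H. Neumann, *Embedding theorems for groups*, J. London Math. Soc. 34 (1959), 465–479.
12. V. S. Prasad, *Generating dense subgroups of measure preserving transformations*, Proc. Amer. Math. Soc. 83 (1981), 286–288.
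13. A. Törnquist, *Orbit equivalence and actions of $\mathbb F_n$*, J. Symbolic Logic 71 (2006), 265–282.
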